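# Optimal Morphs of Upward Planar Drawings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that any two equivalent upward planar straight-line drawings $\Gamma_I$ and $\Gamma_O$ of a directed graph with $n$ vertices are connected by $O(n)$ linear morphs that keep the drawing upward, planar, and straight-line. This improves the $O(n^2)$ bound of Da Lozzo et al. [7] and matches their lower bound. They asked whether a constant number of linear morphs suffices for maximal plane $st$-graphs, or at least for series-parallel digraphs. We answer both questions negatively: $\Omega(\log\log n)$ linear morphs may be necessary.

Our morph places closed *wires* along the face boundaries and straightens them with *slides*, each of which removes a short piece of *spirality* zero. Once the wires are straight, both drawings extend to drawings of the same $st$-graph. A single slide takes $O(\log n)$ linear morphs, but nearby slides can share most of this work, and the amortized cost is constant.

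## 1 Introduction

A morph lets a viewer follow how one drawing of a graph turns into another. It should consist of few simple steps, and it should respect the conventions of the two drawings at all times. For directed graphs the standard convention is upward planarity: edges do not cross and all of them point upwards.

In this paper we study morphs between two upward planar straight-line drawings of a directed graph $G$ with $n$ vertices. Da Lozzo, Di Battista, Frati, Patrignani, and Roselli [7] proved that such a morph exists whenever the drawings are equivalent. They use $O(n^2)$ linear morphs in general, $O(n)$ for plane $st$-graphs and for graphs without transitive edges, and $O(1)$ for graphs in both classes. They also showed that a path may require $\Omega(n)$ linear morphs. To close the gap they asked whether $O(1)$ linear morphs suffice for maximal plane $st$-graphs, which would imply a linear bound for all graphs. They asked the same for series-parallel digraphs.

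We close the gap: $O(n)$ linear morphs suffice for every $G$, connected or not. We also show that the proposed route is blocked, since both maximal plane $st$-graphs and series-parallel digraphs may require $\Omega(\log\log n)$ linear morphs.

**Related work.** Cairns [6] morphed undirected triangulations by contracting edges, and Alamdari et al. [1] developed this method into an optimal bound of $O(n)$ linear morphs. These morphs need not keep edges upward. For orthogonal drawings, Biedl et al. [4] used zigzag-eliminating slides to obtain $O(n^2)$ linear morphs. Van Goethem and Verbeek [11] reduced this to $O(n)$ by applying the slides to auxiliary wires, guided by their spirality. With Speckmann they extended the result to disconnected graphs [10]. Biedl, Lubiw, and Spalding-Jamieson [5] carried orthogonal techniques over to general planar drawings, at the price of bends. Kleist et al. [14] convexify drawings by horizontal and vertical morphs, and we use their way of prescribing heights in Tutte drawings.

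**Paper outline.** Section 2 defines slides for upward drawings. Section 3 constructs the wires and shows that it suffices to perform $O(n)$ slides on them. Section 4 explains how to contract vertices and how to restore them in a morph. With these tools Section 5 performs one slide using $O(\log n)$ linear morphs, and Section 6 lowers the amortized cost to $O(1)$. Section 7 contains the lower bound.

**Relation to van Goethem and Verbeek [11].** Our morph resembles that of [11], whose terminology we adopt: both record the winding of a drawing in wires, remove their zigzags by slides, and finish once the wires are straight. Their wires cross edges, and their slides bend those edges. We cannot bend edges, so our wires run inside the faces, and a slide is no longer a single linear morph. The way turns cancel along our wires is familiar from the face saturation of Bertolazzi et al. [3].

We realize slides through contractions, in the spirit of [1, 6, 7]. We contract a large independent set at once, as in Kirkpatrick's hierarchy [13]. To share contractions between slides we split the sequence of slides recursively and shrink the graph for each part. This scheme is borrowed from Eppstein's offline algorithm for minimum spanning trees [8].

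## 2 Preliminaries

**Upward drawings.** All graphs are simple and directed. Paths, cycles, and connectivity ignore directions unless stated otherwise. A *drawing* is always upward, planar, and straight-line. Two drawings are *equivalent* if the incoming edges, and the outgoing edges, of each vertex have the same left-to-right order, and each component lies in the same face of every other component. This is necessary for a morph to exist. A *linear morph* interpolates all vertex positions linearly. We call it a *step* if it is a drawing at all times. *Heights* are values $y(v)$ with $y(u)<y(v)$ for each edge $u\to v$.

A *plane $st$-graph* is an acyclic plane graph with one source $s$ and one sink $t$, both on the outer face. Each inner face is bounded by two directed paths, its *sides*. An *$st$-triangulation* is a maximal plane $st$-graph. We need three known results.

**Theorem 1** (from [9, 12, 15]; see [14]). *Let $J$ be a 3-connected plane graph with given $y$-coordinates, such that each inner vertex has a higher and a lower neighbor. Every strictly convex placement of the outer cycle with these $y$-coordinates extends to a crossing-free straight-line placement of $J$ with these $y$-coordinates and strictly convex faces.*

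This is Tutte's theorem for positive weights, chosen so that each inner $y$-coordinate is the weighted average over the neighbors. In particular, an $st$-triangulation can be drawn with any heights.

**Lemma 2** (from [1, 7]). *If two drawings have the same heights, and each horizontal line meets the vertices and edges in the same order in both, then the linear morph between them is a step. For drawings of a plane $st$-graph, equal heights suffice.*

**Theorem 3** (from [7]). *Any two equivalent drawings of a plane $st$-graph with $n$ vertices are connected by $O(n)$ steps.*

**Conventions.** Morphs of $st$-triangulations always keep the outer triangle fixed. A map $(x,y)\mapsto(\alpha x+\beta y+\gamma,y)$ with $\alpha>0$ sends steps to steps, so we can *shear* a morph into any outer triangle with the same heights and orientation. We use the standard fact that a placement of a triangulation is planar if all inner faces are nondegenerate and correctly oriented.

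A directed plane triangulation is an $st$-triangulation if no face is a directed cycle and each inner vertex has an incoming and an outgoing edge. Indeed, a directed cycle enclosing the fewest faces would have an edge inside, and extending that edge in both directions would give a smaller directed cycle.

**Spirality.** A *switch* of a path or cycle is a vertex whose two edges on it are both incoming (a *top*) or both outgoing (a *bottom*). At a switch the angle on one side, the *small side*, is less than $\pi$. In an $st$-triangulation this side does not depend on the drawing: it contains neither the outer face nor an edge of the other direction. The path *turns* towards the small side. Its *spirality* is the number of left turns minus the number of right turns at its switches. A simple cycle has spirality $\pm2$, since its direction makes one full rotation and passes the horizontal exactly at the switches.

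**Slides.** A *zigzag* in an $st$-triangulation is a path with at most one outer vertex that has one of the forms
$$a\to b\to c\to d,\qquad a\to b\leftarrow c\to d,\qquad a\to b\leftarrow x\leftarrow c\to d$$
and has spirality zero. In the last two forms its *upper side* is the side that is small at $c$, and hence not small at $b$. In the first form we take the left side. A *slide* consists of two *edits*.

The first edit *opens* the zigzag. We cut along it, splitting each interior vertex $v$ into a copy $v^+$ on the upper side and a copy $v^-$ on the other side. We fill the resulting hole with a *ladder*: the edges $v^-\to v^+$, and an edge $u^-\to v^+$ for each zigzag edge $u\to v$ between interior vertices.

An opening is performed by a linear morph that starts with the copies coinciding and is a drawing at all later times. Such a morph always exists. At each interior vertex $v$ there is an upward vector that points strictly to the upper side of both lines through its zigzag edges. At a bottom take a vector in the small angle, at a top take the negative of one, and otherwise take a nearly horizontal vector. Moving one inner copy, we make $v^+-v^-$ a small multiple of this vector. All faces are then correctly oriented.

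The second edit *exchanges* the ladder for a *star*. This is a new vertex $m$ with edges from $a$ and all $v^-$, and edges to $d$ and all $v^+$. No new face is a directed cycle, each $v^+$ keeps its outgoing edges, and each $v^-$ keeps its incoming edges. So the result is an $st$-triangulation, in which $a\to m\to d$ takes the place of the zigzag.

An exchange is performed by the linear morph from a drawing with the ladder to a drawing with the star that has the same heights on the common vertices. Reaching heights that allow this is the difficult part of a slide.

**Lemma 4.** *An exchange is a step for the common subgraph of the two triangulations.*

*Proof.* The vertices $a$ and $v^-$ are lower than $m$, and $d$ and the vertices $v^+$ are higher. So in both drawings the horizontal line at the height of $m$ meets the boundary of the hole only in the edges $ab^+$ and $c^-d$. If the hole is not $y$-monotone, its reflex switches are $c^+$ and $b^-$, and the horizontal rays from these can only hit the same two edges. The rays therefore cut the hole into $y$-monotone pieces in the same way in both drawings. All other faces are triangles. Hence each horizontal line meets the same sequence of vertices and edges in both drawings, and Lemma 2 applies. ∎

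A *run* of a sequence of edits starts from a drawing and performs the edits in order. Before, between, and after them it may perform steps of the current triangulation. Its *cost* is its total number of linear morphs. A subgraph that is disjoint from all zigzags undergoes only steps during a run.

## 3 Wires

Let $\Gamma_I$ and $\Gamma_O$ be equivalent drawings of $G$. We treat both in the same way. We extend each isolated vertex to a short edge. Then we attach a thin triangle, with its new vertex near the midpoint, to the left of each edge that has an endpoint of degree one. One small step makes all heights distinct. The graph still has $O(n)$ vertices, and every corner of a face has an angle below $2\pi$.

For each corner at a vertex $v$ we place a new vertex $v'$ very close to $v$, strictly on the face side of both lines through the edges of the corner. At a switch, the left-to-right orders determine whether $v'$ is above or below $v$. At other corners both are possible, and we put $v'$ above. We connect $v$ and $v'$. For each side of an edge $u\to v$, with corner vertices $u'$ and $v'$, we add $u'\to v'$ and $u\to v'$. The corner vertices of each boundary walk now form a simple cycle, a *wire*. The wires are disjoint from each other and from $G$, and have $O(n)$ edges in total.

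We call $G$ together with these thin triangles the *core*. The core and the turns of the wires are the same for $\Gamma_I$ and $\Gamma_O$. We enclose both drawings in the same triangle $\Delta$, keeping all heights distinct. Then we triangulate the remaining regions with straight edges, directed upwards. The resulting $st$-triangulation $H_0$ does depend on the drawing.

A slide on a zigzag of a wire reroutes the wire along $a\to m\to d$. We add the half of the star on the core side to the core. A wire is *straight* if it has exactly two switches and at most four edges.

**Lemma 5.** *A wire with $\ell$ edges can be made straight by fewer than $\ell$ slides. The resulting core is the same for $\Gamma_I$ and $\Gamma_O$.*

*Proof.* Traverse the wire so that its spirality is $2$, and fix a switch $o$ with a left turn. View the wire as a path from $o$ to $o$, which has spirality $1$. We move a *cursor* along this path. If a zigzag of the path ends at the cursor, we slide it. Otherwise we advance the cursor.

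A slide shortens the wire and preserves its spirality. It also preserves the turns at both ends of the zigzag and the directions of its first and last edge. Hence no zigzag ever ends before the cursor, and in the end there is none. At that point each directed subpath has at most two edges, and consecutive switches turn the same way. As the spirality is $1$, there is exactly one switch besides $o$. All choices depend only on the directions and turns along the wire. ∎

**Lemma 6.** *Once all wires are straight, the two drawings of the core are connected by $O(n)$ steps.*

*Proof.* Each component of the core is bounded from the outside by a straight wire. We call this wire, with everything inside it, an *island*. Each island lies directly inside a *lake*, which is $\Delta$ or the wire of an inner face of another component. Islands and lakes have at most four corners, so they are star-shaped and their kernels have interior points.

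Consider the lakes one by one. We shrink each island of the lake towards a point of its own kernel until it is tiny, using one step per island. We then translate the islands one at a time onto a short vertical segment inside the kernel of the lake, in the same order for both drawings. Two translations per island suffice, via a generic point of that kernel.

Now we add edges from the bottom of each lake to the bottom of its first island, from the top of each island to the bottom of the next, and from the top of the last island to the top of the lake. A source or sink has a reflex switch angle, which cannot lie inside a triangle or a straight wire. So the only sources and sinks of the core were the bottoms and tops of the islands. Together with $\Delta$ we thus obtain two equivalent drawings of one plane $st$-graph, and Theorem 3 applies. ∎

It remains to find a run of cost $O(n)$ for the slides of Lemma 5.

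## 4 Contractions

**Moving vertices.** To move a vertex up or down we would like the faces around it to be convex. Separation pairs can prevent this, so we first prove a substitute for convexity.

Let $f$ be an inner face of a plane $st$-graph. An interior vertex $b$ of a side of $f$ is *anchored* if some path from $b$ to $s$ or $t$ has no further vertex on $f$. Two edges of $f$ are *apart* if they lie on different sides, or on the same side with an anchored vertex between them. The *inner half-plane* of an edge $e$ of $f$ is the open half-plane, bounded by the line through $e$, from which $f$ touches $e$.

**Lemma 7.** *Let $J$ be a plane $st$-graph with the edge $st$ on the outer face, let $y$ be heights, and let $Y\subset\mathbb R$ be finite. Then $J$ has a drawing with heights $y$ such that, whenever $e$ and $e'$ are apart in an inner face, all interior points of $e'$ with height in $Y$ lie in the inner half-plane of $e$.*

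*Proof.* We use induction on the number of vertices. The graph $J$ is 2-connected. A triangle is trivial, and if $J$ is 3-connected we use Theorem 1.

Otherwise let $\{p,q\}$ be a separation pair with $y(p)\le y(q)$. As $s$ and $t$ are adjacent, some component of $J-\{p,q\}$ contains neither. Each such component lies strictly between $p$ and $q$ in height, since its lowest vertex has an incoming edge and its highest an outgoing one. If $\{p,q\}\neq\{s,t\}$, let $L$ consist of all these components, their edges to $p$ and $q$, and the edge $pq$ if it exists. If $\{p,q\}=\{s,t\}$, let $L$ consist of the edge $st$ and the component next to it, with its edges to $s$ and $t$. In both cases $L$ encloses no other part of $J$. Replacing $L$ by one edge $pq$ gives a smaller graph $J_1$, which we draw by induction.

The graph $L$, with $pq$ added on its outside if absent, consists of one or two smaller plane $st$-graphs with $pq$ on the outer face. A vertex anchored for one of their faces remains anchored, as we can stop its path at the first of $p$ and $q$. We draw these graphs by induction, shear them onto the edge $pq$ of $J_1$, and compress them horizontally towards it. For sufficient compression this is a drawing of $J$, and the condition holds for the faces inside $L$.

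Any other inner face $f$ corresponds to a face of $J_1$. A vertex anchored for $f$ is not in $L-\{p,q\}$, for otherwise $p$ and $q$ would lie on $f$ and block its path. It stays anchored in $J_1$, since a passage through $L$ can be replaced by $pq$. So edges that are apart in $f$ correspond to edges that are apart in $J_1$. The finitely many conditions for $f$ are open and hold in the limit of the compression. Hence they hold for sufficient compression. ∎

Let $v$ be an inner vertex of an $st$-triangulation, and call the cycle of its neighbors its *link*. A *spike* of $v$ is a top of the link below $v$, or a bottom of the link above $v$. A spike below $v$ has at least two incoming edges, and its only outgoing edge leads to $v$. The other case is symmetric. So spikes are inner vertices, and each vertex is a spike of at most one vertex. We call $v$ *free* if it has at most one spike.

**Lemma 8.** *Let $I$ be an independent set of free vertices of an $st$-triangulation $H$. Two drawings of $H$ with the same outer triangle, whose heights $y$ and $y'$ differ only on $I$, are connected by three steps.*

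*Proof.* Consider $v\in I$, and assume by symmetry that it has no spike above it. Then the link has exactly one switch $c$ above $v$. Below $v$ it has either three switches $l,b,r$ from left to right, where $b$ is the spike, or a single switch $l=b=r$. We delete the edges between $v$ and all other vertices of its link, and give $v$ a height slightly above $\max(y(v),y'(v))$. Doing this for all of $I$ creates no source or sink, because all link edges remain. We draw the resulting graph by Lemma 7, with $Y$ the set of all values of $y$ and $y'$.

Let $z$ be the point of the edge $bv$ at height $y(v)$ or $y'(v)$. We claim that $z$ lies in the inner half-plane of every link edge. The left link path from $l$ to $c$ forms a face with $l\to v\to c$. So the point of $lv$ at the height of $z$ is strictly right of the lines through the edges of that path, and $z$ is at least as far right.

If $l\ne b$, the link path from $l$ to $b$ and the edge $bv$ form one side of a face whose other side is $lv$. Here $b$ is anchored: follow the link through $r$ to $c$, and then go up to $t$. So $bv$ is apart from each edge of that link path. The remaining link edges are symmetric, and the claim follows.

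Placing each $v\in I$ at one of its two points thus gives drawings of $H$ with heights $y$ and $y'$. The linear morph between them is a step, since each face has at most one moving vertex. Lemma 2 provides the first and the last step. ∎

**Restoring vertices.** Let $H$ be an $st$-triangulation with distinct heights $y$. The two *partners* of an inner vertex $v$ are its lowest out-neighbor and its highest in-neighbor. Fix a partner $w$. Let $T_1=vwa_1$ and $T_2=vwa_2$ be the largest 3-cycles on the left and on the right of the edge between $v$ and $w$. To *contract* $v$, we delete the interiors of $T_1$ and $T_2$ and merge $v$ into $w$.

The result $H/v$ is a simple triangulation, and all its edges point upwards under $y$. Each $a_i$ is the highest or the lowest vertex of $T_i$, so the edges deleted or merged at $a_i$ all have the same direction. If $w$ loses its outgoing (incoming) edges to $T_i$, then its edge to $a_i$ is outgoing (incoming). Hence $H/v$ is an $st$-triangulation.

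Consider a sequence of edits that *avoids* the contraction, meaning that it involves neither $v$, nor $w$, nor a vertex inside $T_1$ or $T_2$. No cut enters $T_i$, and the small sides of the zigzags are unaffected by the contraction. So the same sequence applies to $H/v$ and commutes with the contraction. If $a_i$ is split, we keep the name $a_i$ for the copy adjacent to $w$.

**Lemma 9.** *Consider a run on $H/v$ of a sequence of edits that avoids the contraction. Assume that its initial heights agree with $y$ on $w$, $a_1$, and $a_2$. For all small $\varepsilon>0$ it extends to a run on $H$ of the same cost, in which $v$ stays within distance $O(\varepsilon)$ of $w$ and the vertices inside $T_1$ and $T_2$ start at heights $y$.*

*Proof.* Assume $v\to w$. We look for an upward vector $u$ such that $a_1$ is strictly left, and $a_2$ strictly right, of the line through $w$ with direction $u$. If $a_1$ and $a_2$ are both above or both below $w$, then the embedding keeps $wa_1$ left of $wa_2$ throughout the run. We take $u=\pm((a_1-w)+(a_2-w))$, with the sign that points upwards. Otherwise we take a constant, nearly horizontal vector, pointing right if $a_1$ is above $w$ and left if it is below. By compactness one such vector works for the whole run.

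We place $v$ at $w-\varepsilon u$. Then $T_1$ and $T_2$ are correctly oriented and $vw$ is upward. Every face or edge at $v$ that lies outside their interiors, other than $vw$, is an $O(\varepsilon)$ perturbation of a face or edge at $w$ in $H/v$. The latter belong to no ladder, so they are nondegenerate even at the start of an opening. By compactness the perturbation is harmless.

To fill $T_i$, temporarily raise $v$ to height $y(w)$. All edges inside $T_i$ remain strictly upward, because $w$ is the lowest out-neighbor of $v$. Theorem 1 gives a reference placement of the interior with these heights, in a triangle whose side $vw$ is horizontal. During the run each interior vertex keeps its barycentric coordinates from this placement. The interior is then planar. Up to $O(\varepsilon)$, its heights are an increasing affine function of the reference heights, with a rate bounded away from zero. So it is also upward.

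Initially this affine function is the identity. Shifting $O(\varepsilon)$ of each vertex's barycentric weight between $w$ and $a_i$ therefore makes the initial heights exactly $y$. For small $\varepsilon$ this preserves planarity and upwardness.

All new positions are fixed affine functions of $w$, $a_1$, and $a_2$, so linear morphs stay linear. The new heights depend only on the heights of these three vertices, so exchanges still preserve all heights. ∎

As a first application we obtain a version of Theorem 3 in which the outer triangle does not move. We will need it only for graphs of constant size.

**Lemma 10.** *Two drawings of an $st$-triangulation with $n$ vertices and the same outer triangle are connected by $O(n)$ steps that keep this triangle fixed.*

*Proof.* Assume that there is an inner vertex. Two small steps make the heights $y$ and $y'$ of the drawings injective. Let $v$ be the lowest inner vertex under $y$ that has at most two out-neighbors. It exists, since the highest inner vertex qualifies. A spike above $v$ needs three out-neighbors, and a spike below $v$ would contradict its choice. So $v$ is free. If it has two out-neighbors they are adjacent, so its lowest out-neighbor $w$ is the same under $y$ and $y'$.

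Recursively morph $H/v$ from heights $y$ to heights $y'$, and extend this morph by Lemma 9. Lemma 8 takes us to its start. At its end $v$ is just below $y'(w)$. Let $y''$ be $y'$ with $v$ raised to this height. We recursively morph the interiors of $T_1$ and $T_2$ to heights $y''$ and finish with Lemma 8. The three subproblems together have one inner vertex fewer than $H$, and we spent $O(1)$ further steps. ∎

## 5 Logarithmic cost per slide

We now contract everything that is irrelevant for a given sequence of edits. Let $M$ be a set of vertices of $H$. A vertex is *derived* from $M$ if it is in $M$, is a copy of a derived vertex, or is the center of a star created by the sequence. We call $M$ a *support* of the sequence if it induces a 2-connected subgraph and the edits involve only derived vertices.

**Lemma 11.** *Let $\Gamma$ be a drawing of an $st$-triangulation $H$ with $n$ vertices, and let $E$ be a sequence of edits with support $M$. There is an $st$-triangulation $K$ with fewer than $32|M|$ vertices, and a drawing $\Gamma_K$ of it, such that:*

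1. *$E$ applies to $K$, and at each stage the derived vertices induce the same subgraph as in $H$;*
2. *every run of $E$ from $\Gamma_K$ yields a run of $E$ from $\Gamma$ at an additional cost of $O(\log n)$.*

*Proof.* One step makes the heights $y$ distinct. Let $\mu=|M|\ge3$ and assume $n\ge32\mu$. We show how to remove $n/20$ vertices at an additional cost of three. Repeating this proves the lemma.

At most $6\mu$ inner vertices $v\notin M$ have both partners $a\to v\to b$ in $M$. Indeed, the pairs $ab$ that occur form a planar graph on $M$, so there are at most $3\mu$ of them. Suppose one pair belongs to three vertices. The outer two paths from $a$ to $b$ enclose only vertices with heights between $y(a)$ and $y(b)$. The middle vertex has no neighbor at such a height, so it has degree two, which is impossible.

At most $n/2$ vertices have two or more spikes. So at least $n/2-7\mu-3\ge n/4$ inner vertices are free, lie outside $M$, and have a partner outside $M$. As planar graphs are 5-colorable, these include an independent set $I$ of size at least $n/20$.

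We process the vertices $v\in I$ in turn, skipping those already deleted. Let $w\notin M$ be a partner of $v$, and take $T_1$ and $T_2$ in the current triangulation.

- If neither triangle has a vertex of $M$ inside, we contract $v$. The sequence $E$ avoids this contraction.
- If $T_i$ has a vertex of $M$ inside, then all of $M\setminus\{a_i\}$ is inside, because this set is connected and avoids the corners of $T_i$. We *restrict* to $T_i$ by deleting everything outside it. At most one corner of $T_i$ is in $M$, so $E$ still applies.

Neither operation changes the subgraphs induced by derived vertices. Since $I$ is independent, each unprocessed vertex of $I$ that survives is still inner and keeps all its neighbors. In particular $w$, $a_1$, and $a_2$ are never in $I$. Each vertex of $I$ is either removed as an inner vertex or causes a restriction, which removes an outer vertex. So at least $|I|$ vertices disappear.

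Draw the remaining triangulation with heights $y$, and consider any run of $E$ from this drawing. We undo the operations in reverse order. For a contraction we use Lemma 9. For a restriction we draw the outside of $T_i$ with heights $y$, keep it still, and shear the run into $T_i$. At each stage the initial heights differ from $y$ only on contracted vertices, which lie in $I$. So the hypotheses of both constructions hold. We obtain a run on $H$ of the same cost, which we shear into the outer triangle of $\Gamma$. By Lemma 8, three steps lead from $\Gamma$ to its start. ∎

**Lemma 12.** *From any drawing of an $st$-triangulation with $n$ vertices, any slide has a run of cost $O(\log n)$.*

*Proof.* We open the zigzag at cost one. The at most eight vertices around the hole form a cycle, so they are a support of the exchange. By Lemma 11 it suffices to perform the exchange in a triangulation $K$ of constant size. Let $K'$ be its result, and choose heights for $K'$ that agree with the current outer triangle. These are also heights for $K$, since every ladder edge $u^-\to v^+$ is matched by the path $u^-\to m\to v^+$. By Theorem 1 both triangulations can be drawn with these heights. We reach the drawing of $K$ in $O(1)$ steps by Lemma 10, and then exchange. ∎

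Lemmata 5, 6, and 12 already give a morph with $O(n\log n)$ steps.

## 6 Linear number of linear morphs

We now let slides share their contractions. For this we order the slides so that every interval of them has a small support. A slide keeps all inner faces and adds those of its star, so we can identify faces across slides. A set of faces is *connected* if it is connected through shared edges.

**Lemma 13.** *The slides of Lemma 5 can be ordered as $S_1,\dots,S_k$, where $S_i$ turns $H_{i-1}$ into $H_i$, such that there are connected sets $B_i$ of inner faces of $H_{i-1}$ with the following properties: (1) every edge of the zigzag of $S_i$ lies on a face of $B_i$, (2) $B_i$ and $B_{i+1}$ share a face, and (3) $\sum_i|B_i|=O(n)$.*

*Proof.* We describe a walk of length $O(n)$ through adjacent faces, during which the slides take place. The set $B_i$ consists of the faces visited from $S_{i-1}$ (or from the start) until $S_i$, including the first and the last.

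To straighten one wire we stay on the core face of the wire edge just behind the cursor. When the cursor advances, we walk around the vertex it leaves, on the core side. Before a slide we walk back around the interior vertices of the zigzag, which ensures (1). After the slide we enter the star and walk around $m$. At the end we walk around $o$ to the face where we started. Each vertex is rounded at most twice, because it leaves the wire after being rounded backwards. Rounding it takes at most its degree in the final core. The total over all wires is $O(n)$.

The wires of $H_0$ are disjoint simple cycles, so the inner dual of $H_0$ has a spanning tree that crosses each wire exactly once. We traverse this tree depth-first, and straighten a wire when we first reach its starting face. A tree edge that crosses no wire remains an adjacency throughout. If a tree edge crosses a wire that is already straight, its two faces are still connected through the stars of that wire. This detour is linear in the original length of the wire and is taken at most twice. ∎

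For $i\le j$ let $U_{ij}$ be the set of faces in $B_i\cup\dots\cup B_j$ that already exist in $H_{i-1}$. Let $M_{ij}$ be the set of their vertices in $H_{i-1}$.

**Lemma 14.** *The set $M_{ij}$ is a support of $S_i,\dots,S_j$. For $i\le i'\le j'\le j$, all vertices of $M_{i'j'}$ are derived from $M_{ij}$.*

*Proof.* We show by downward induction on $i$ that $U_{ij}$ is connected in $H_{i-1}$. This is clear for $i=j$. Otherwise take a face of $U_{ij}\setminus B_i$. By induction and (2), a path in $U_{i+1,j}$ leads from it to $B_i$ in $H_i$. Until this path enters the star of $S_i$, it is also a path in $U_{ij}$ in $H_{i-1}$. If it does enter the star, then the preceding face has an edge on the zigzag. By (1) that face belongs to $B_i$ or is adjacent to it. So $U_{ij}$ is connected, and its vertices induce a 2-connected subgraph.

Each face of $B_l$, for $i\le l\le j$, lies in $U_{ij}$ or in the star of one of $S_i,\dots,S_{l-1}$. By induction on $l$ and by (1), all vertices of $B_l$, of the zigzag of $S_l$, and of its star are derived from $M_{ij}$. Both claims follow. ∎

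**Lemma 15.** *From any drawing of $H_0$, the sequence $S_1,\dots,S_k$ has a run of cost $O(n)$.*

*Proof.* Let the *weight* of an interval $S_i,\dots,S_j$ be $W=3(|B_i|+\dots+|B_j|)$, so that $|M_{ij}|\le W$. We process intervals recursively. A call receives a drawing of a triangulation to which the interval applies, and in which the vertices derived from $M_{ij}$ induce the same subgraphs as in $H_{i-1},\dots,H_j$.

The call first applies Lemma 11 with support $M_{ij}$, leaving fewer than $32W$ vertices. It picks a slide $S_l$ such that the intervals before and after it both have weight at most $W/2$. On the reduced triangulation it runs the first interval recursively, performs $S_l$ by Lemma 12, and runs the second interval recursively. By Lemma 14 both recursive calls receive valid input.

A slide adds at most four vertices, so the reduced triangulation has $O(W)$ vertices throughout. Thus $S_l$ and the initial reductions of the two recursive calls cost $O(\log W)$. Let $R(W)$ be the largest cost of a call of weight at most $W$, not counting its own initial reduction. Then
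$$R(W)\le 2R(W/2)+O(\log W),$$
which gives $R(W)=O(W)$. The whole sequence has weight $O(n)$ by Lemma 13, and its initial reduction costs $O(\log n)$. ∎

**Theorem 16.** *Let $\Gamma_I$ and $\Gamma_O$ be equivalent upward planar straight-line drawings of a directed graph $G$ with $n$ vertices. Then $\Gamma_I$ can be morphed to $\Gamma_O$ by $O(n)$ linear morphs that keep the drawing upward, planar, and straight-line. This is optimal in the worst case.*

*Proof.* Construct the wires in both drawings and straighten them by Lemma 15. No wire meets $G$, so both runs consist of steps for $G$. We follow the run for $\Gamma_I$, then the morph of Lemma 6, and then the run for $\Gamma_O$ in reverse. The matching lower bound is proved in [7]. ∎

## 7 Lower bound for $st$-graphs

We now show that a constant number of steps does not suffice for plane $st$-graphs. The reason is that a very thin triangle cannot change its proportions while it rotates, whereas changing the proportions of a triangle forces one of its edges to rotate. Nested triangles of a similar kind force exponential area in drawings of series-parallel digraphs [2].

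**Construction.** A *triangle* $N$ consists of a *base* $p\to q$ and a path $p\to z\to q$. One end of the base is its *pivot*. The triangle $N$ has three *children*, embedded inside it, whose bases are the three edges of $N$. The child on $pz$ has pivot $p$, and the child on $zq$ has pivot $q$. The child on $pq$, the *base child*, has as its pivot the end that is not the pivot of $N$. Let $G_D$ consist of one triangle and $D$ generations of descendants. It is a series-parallel digraph with $\Theta(3^D)$ vertices.

In a drawing, let $\sigma(e)$ be the *slope* $\Delta x/\Delta y$ of an edge $e$. Let $\rho(N)\in(0,1)$ be the height difference between $z$ and the pivot, divided by the height of the base. Let $\theta(N)=|\sigma(pz)-\sigma(zq)|$. The slope of the base is a weighted average of the other two. So the two slopes at the pivot differ by $\alpha(N)=(1-\rho(N))\theta(N)$, and the two at the other end of the base differ by $\rho(N)\theta(N)$. Since children lie inside their parent,
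$$\alpha(N')\le\theta(N)\ \text{ for each child } N',\qquad \alpha(N')\le\rho(N)\theta(N)\ \text{ for the base child } N'.\tag{$*$}$$

We fix $D$ and consider infinite sequences of drawings, or of steps, of $G_D$. Asymptotic notation refers to the sequence, and we pass to subsequences freely. A triangle is *frozen* if $\rho\to0$. A *frozen tree of depth $d$* is a triangle with $d$ generations of descendants, all frozen.

**Lemma 17.** *If there is a frozen tree of depth $d\ge6$ before a step, then, along a subsequence, there is one of depth at least $d/2-3$ after it.*

*Proof.* Assume that all values $\rho$ after the step converge. If the top $\lfloor d/2\rfloor$ levels stay frozen we are done, so let $N$ be a triangle among them that does not. Let $\Lambda$ be the diameter of the set of the six slopes of its edges before and after the step. During the step each slope stays between its initial and final value, so $\theta(N)\le\Lambda$ throughout. If all three slopes changed by $o(\Lambda)$, then $\theta(N)=(1-o(1))\Lambda$ at both ends and $\rho(N)$ would change by $o(1)$. Hence some edge $e$ of $N$ has $|\Delta\sigma(e)|\ge c\Lambda$ for a constant $c>0$.

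Consider any triangle $Q$ with base $f$. Translate and scale each of the two drawings so that $f$ starts at the origin and has height one. This changes the intermediate drawings only by translation, scaling, and a reparametrization of time. Now $\sigma(f)$ and $\rho(Q)$ are linear in the time $\tau\in[0,1]$. The horizontal offset of the middle vertex $z$ of $Q$ from $f$ is the quadratic polynomial $g_Q=x(z)-y(z)\sigma(f)$. It satisfies $|g_Q|=\rho(Q)\alpha(Q)$, and its leading coefficient has absolute value $|\Delta\rho(Q)\,\Delta\sigma(f)|$. We conclude:

$(**)$ If $Q$ is initially frozen, $|\Delta\sigma(f)|\ge(c-o(1))\Lambda$, and $g_Q=o(\Lambda)$ uniformly on $[0,1]$, then $\rho(Q)=o(1)$ throughout the step.

Let $Q_1$ be the child of $N$ on $e$, and let $Q_2,Q_3,Q_4$ be the successive base children. All four have base $e$ and belong to the frozen tree. Normalize with respect to $e$, and let $\delta\to0$ be the largest initial value of $\rho$ among them. For $\tau\le\delta$ they all have $\rho\le2\delta\le1/2$. So $(*)$ gives
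$$\theta(Q_1)\le2\Lambda,\qquad\theta(Q_2)\le8\delta\Lambda,\qquad\alpha(Q_3)\le16\delta^2\Lambda,\qquad|g_{Q_3}|\le32\delta^3\Lambda$$
on $[0,\delta]$. Interpolation at $0$, $\delta/2$, and $\delta$ shows that $g_{Q_3}=O(\delta\Lambda)$ on all of $[0,1]$. By $(**)$ we have $\rho(Q_3)=o(1)$, and therefore $\alpha(Q_4)\le|g_{Q_3}|/(1-\rho(Q_3))=o(\Lambda)$ throughout the step.

Call a triangle *carried* if $\alpha=o(\Lambda)$ throughout the step and the slope of its base changes by at least $(c-o(1))\Lambda$. We have shown that $Q_4$ is carried. A carried triangle that is initially frozen has $\rho=o(1)$ throughout by $(**)$, and hence $\theta=o(\Lambda)$. Its three slopes thus change by the same amount up to $o(\Lambda)$, and by $(*)$ its children are carried. So the part of the frozen tree rooted at $Q_4$ stays frozen. Its depth is at least $d-\lfloor d/2\rfloor-3$. ∎

**Theorem 18.** *For infinitely many $n$ there are a series-parallel digraph and a maximal plane $st$-graph, each with $n$ vertices, that have two equivalent drawings between which every upward planar morph needs $\Omega(\log\log n)$ linear morphs.*

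*Proof.* Let $D=6\cdot2^k$. We can draw $G_D$ with any prescribed values of $\rho$, by inserting the triangles from the root down, each close to its base. Take a sequence of drawings with distinct heights in which all triangles are frozen. Along a subsequence the vertical order of the vertices is constant.

Triangulate the first of these drawings, direct the new edges upwards, and call the result $\Gamma_O$. It is a drawing of an $st$-triangulation $H\supset G_D$ on the same vertices. By Theorem 1 we can replace each member of the sequence by a drawing of $H$ with the same heights. This leaves all values $\rho$ unchanged.

Suppose that, restricted to $G_D$, every member can be morphed to $\Gamma_O$ in $k$ steps. We start with a frozen tree of depth $D$. By Lemma 17, after $j\le k$ steps there is one of depth at least $6\cdot2^{k-j}-6$. So some triangle is frozen after the last step. This is impossible, as the final drawing is the same for all members. Hence some member needs more than $k$ steps, both as a drawing of $G_D$ and as a drawing of $H$. Since $n=\Theta(3^D)$, we have $k=\Omega(\log\log n)$. ∎

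## 8 Conclusion

The worst-case number of linear morphs between two equivalent upward planar drawings is $\Theta(n)$. For plane $st$-graphs no constant bound holds, even if they are maximal or series-parallel. This settles the questions of Da Lozzo et al. [7] stated in the introduction.

For plane $st$-graphs a gap between $\Omega(\log\log n)$ and $O(n)$ remains. The steps in [7] are unidirectional, that is, all vertices move in parallel. Ours are not, and we do not know whether $O(n)$ unidirectional steps suffice. Finally, our contractions bring vertices very close together, and we give no bound on the resolution of the intermediate drawings.
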